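# Exact Criterion and Rates for Stability of Generalized Expectation Value in Classical and Quantum Systems

Claude

*Autonomous unpublished manuscript*

The known criterion for stability of the generalized expectation value defined by a function $\phi$ requires $\phi(x)/x$ to have a finite positive limit at the origin. It is shown that this condition is not necessary. The exact criterion is established for every continuous $\phi$, and it is the same for probability distributions and density matrices. The order of the largest error is determined exactly in the classical case, and within a logarithm in the quantum case. For functions of power type, stable or not, this is also done for each finite number of states, and the states at which stability survives are characterized.

Let a system have $W\ge2$ states, occupied with probabilities $p=\{p_i\}_{i=1,\dots,W}$. In generalized statistical mechanics, the linear average of a quantity $Q$ is frequently replaced by the escort average [1,2]

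$$\langle Q\rangle_\phi[p]=\sum_{i=1}^W P_i[p]\,Q_i,\qquad P_i[p]=\frac{\phi(p_i)}{Z(p)},\qquad Z(p)=\sum_{j=1}^W\phi(p_j).\tag{1}$$

The choice $\phi(x)=x^q$ gives the $q$-expectation value. Throughout, $\phi$ is continuous on $[0,1]$, with $\phi(0)=0$ and $\phi(x)>0$ for $x>0$. Differentiability is not assumed. For a $W\times W$ density matrix $\rho$, the corresponding quantities are

$$\langle Q\rangle_\phi[\rho]=\operatorname{Tr}QP[\rho],\qquad P[\rho]=\frac{\phi(\rho)}{Z(\rho)},\qquad Z(\rho)=\operatorname{Tr}\phi(\rho).\tag{2}$$

We identify distributions with diagonal density matrices, so that $\|\cdot\|_1$ denotes both the $l^1$-norm and the trace norm.

A state can be prepared only with finite precision. An average is useful if the resulting error remains small however large the system is. Following Refs. [3,4], this requirement is formulated as follows.

**Definition (Stability).** *Let $Q=(Q_1,Q_2,\dots)$ be a bounded real sequence, whose first $W$ terms are used for a system with $W$ states. Put*

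$$D_Q(\delta)=\sup_W\ \sup_{\|p-p'\|_1\le\delta}\big|\langle Q\rangle_\phi[p]-\langle Q\rangle_\phi[p']\big|.\tag{3}$$

*The expectation value $\langle Q\rangle_\phi$ is called stable if $D_Q(\delta)\to0$ as $\delta\to+0$.*

The largest errors over all classical or quantum observables of norm at most one are

$$D_{\rm cl}(\delta,W)=\sup_{\|p-p'\|_1\le\delta}\|P[p]-P[p']\|_1,\qquad D_{\rm qu}(\delta,W)=\sup_{\|\rho-\sigma\|_1\le\delta}\|P[\rho]-P[\sigma]\|_1.\tag{4}$$

Their suprema over $W$ are written $D_{\rm cl}(\delta)$ and $D_{\rm qu}(\delta)$. Clearly,

$$D_Q(\delta)\le\|Q\|_\infty D_{\rm cl}(\delta)\le\|Q\|_\infty D_{\rm qu}(\delta).\tag{5}$$

Abe showed that the $q$-expectation value is unstable for $q\ne1$ [4,5]. Hanel and Thurner gave sufficient conditions for its stability on restricted sets of distributions [6], and, with Tsallis, proved its continuity for each finite $W$ [7]. Related notions of stability are studied in Refs. [8,9]. To our knowledge, the most general criterion is that of El Kaabouchi and Abe [10]. It asserts, for differentiable $\phi$, that stability is equivalent to

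$$\lim_{x\to+0}\phi(x)/x\in(0,\infty).\tag{6}$$

Two points in that work need attention. Its proof of sufficiency uses boundedness of $\phi'$, which is not among the hypotheses. Its proof of necessity treats the limits $0$ and $\infty$, but omits the possibility that there is no limit. We shall see that sufficiency is true, whereas necessity is false.

In this paper, we find the exact criterion, extend it to quantum systems, and make it quantitative. Put $g(x)=\phi(x)/x$ and

$$\omega(h)=h+\sup\big\{(1-y)\,|g(x)-g(y)|:\ 0<x\le y\le1,\ y\le e^hx\big\}.\tag{7}$$

This function is nondecreasing. Inserting an intermediate point between $x$ and $y$ shows that it is subadditive. Below, $c$ and $C$ are positive constants that may change from line to line, and $\asymp$ means that the ratio of the two sides lies between such constants.

The main result is the following.

**Theorem 1.** *Let $Q$ be any nonconstant bounded sequence. The following are equivalent:*

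*(S1) $\langle Q\rangle_\phi$ is stable.*

*(S2) $D_{\rm cl}(\delta)\to0$ as $\delta\to+0$.*

*(S3) $D_{\rm qu}(\delta)\to0$ as $\delta\to+0$.*

*(S4) There are constants with $0<a\le g\le b<\infty$ on $(0,1]$, and $g(x)-g(y)\to0$ whenever $x,y\to+0$ with $x/y\to1$.*

*If they hold, then for $0<\delta\le1$,*

$$D_Q(\delta)\asymp D_{\rm cl}(\delta)\asymp\omega(\delta),\tag{8}$$

$$c\,\omega(\delta)\le D_{\rm qu}(\delta)\le C\delta\int_\delta^2\frac{\omega(t)}{t^2}\,dt.\tag{9}$$

*The constants depend only on $a$ and $b$, and also on $Q$ in the case of $D_Q$. Moreover, $D_{\rm qu}(\delta)=O(\delta)$ is possible only if (6) holds.*

By subadditivity, the two sides of (9) differ at most by a factor $C\ln(2/\delta)$. They have the same order if $\omega(\delta)\asymp\delta^\alpha$ with $0<\alpha<1$.

The proof rests on a lemma. Its dyadic decomposition and multiplier estimate follow Aleksandrov and Peller [11,12], who obtained an integral of the type in (9) for the operator norm. To reach the trace norm, we work with the logarithms of the eigenvalues. This produces an extra term, which couples widely separated eigenvalues and must be controlled separately.

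**Lemma.** *Let $G$ be a bounded continuous real function on $\mathbb R$. Let $\mu$ be nondecreasing and subadditive, with $|G(s)-G(t)|\le\mu(|s-t|)$ and $\mu(h)\ge h\|G\|_\infty$. Put $\psi(x)=xG(\ln x)$ and $\psi(0)=0$. If $\|\rho-\sigma\|_1\le\delta\le1$, then*

$$\|\psi(\rho)-\psi(\sigma)\|_1\le C\delta I,\qquad I=\int_\delta^2\frac{\mu(t)}{t^2}\,dt,\tag{10}$$

*with an absolute constant $C$. If $\rho$ and $\sigma$ are diagonal, the left-hand side is at most $3\mu(\delta)$.*

*Proof.* We have $\mu(h)\le(1+h/\delta)\mu(\delta)$ and $x\ln(y/x)\le y-x$. Hence, for $0\le x\le y\le 1$,

$$|\psi(y)-\psi(x)|\le\mu(\delta)\Big[x+\frac{2(y-x)}{\delta}\Big].\tag{11}$$

Summing over the states settles the diagonal case.

For the general case, note that $\mu(\delta)\le2\delta I$ and $\|G\|_\infty\ln(2/\delta)\le I$. Fix a real Schwartz function $\chi$ of unit integral whose Fourier transform is supported in $[-1,1]$, and put

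$$G_j(t)=\int G(t-2^{-j}u)\chi(u)\,du .$$

Then $\|G-G_j\|_\infty\le C\mu(2^{-j})$. Let $n$ be the least integer with $2^{-n}\le\delta$. Put $H=G_n$ and $f(x)=xH(\ln x)$, with $f(0)=0$. Then $\|H\|_\infty\le C\|G\|_\infty$. Also, $\|\psi(\rho)-f(\rho)\|_1\le C\mu(\delta)$ for every density matrix. It therefore suffices to prove (10) for $f$.

We may restrict all matrices to the support of $\rho+\sigma$. Put $X=\rho-\sigma$ and $\rho_\theta=\sigma+\theta X$, which is invertible for $0<\theta<1$. Work in an eigenbasis of $\rho_\theta$, with eigenvalues $e^{s_i}$. For a function $\Phi(s,t)$, let $\Phi\circ X$ be the matrix with entries $\Phi(s_i,s_j)X_{ij}$. The Daleckii–Krein formula [13] states that $\frac{d}{d\theta}f(\rho_\theta)=\Phi\circ X$, where

$$\Phi(s,t)=\frac{f(e^s)-f(e^t)}{e^s-e^t}=\frac{H(s)+H(t)}2+H[s,t]+\big(H(s)-H(t)\big)\kappa(s-t).\tag{12}$$

Here $H[s,t]=(H(s)-H(t))/(s-t)$ and $\kappa(u)=\frac12\coth\frac u2-\frac1u$, both extended by continuity. The first term of (12) contributes at most $\|H\|_\infty\delta$ to the trace norm.

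For the second term, we use the standard fact [12] that a multiplier $\langle u_s,v_t\rangle$, with vectors in a Hilbert space, increases the trace norm at most by the factor $\sup\|u_s\|\sup\|v_t\|$. Let $F$ be entire of exponential type at most $\nu$, and bounded on $\mathbb R$. Bernstein's inequality gives

$$|F[s,r]|\le\|F\|_\infty\min(\nu,2/|s-r|),$$

so that $\int|F[s,r]|^2dr\le8\nu\|F\|_\infty^2$. By the Paley–Wiener theorem,

$$F[s,t]=\int F[s,r]\,\frac{\sin\nu(t-r)}{\pi(t-r)}\,dr.$$

The last factor has squared $L^2$-norm $\nu/\pi$. Thus $\|F[s,t]\circ X\|_1\le2\nu\|F\|_\infty\delta$. We apply this to each term of $H=G_0+\sum_{j=1}^n(G_j-G_{j-1})$ and obtain

$$\|H[s,t]\circ X\|_1\le C\delta\sum_{j=0}^n2^j\mu(2^{-j})\le C\delta I.\tag{13}$$

For the third term, we use the classical formula

$$\kappa(u)=2\int_0^\infty\frac{\sin\tau u}{e^{2\pi\tau}-1}\,d\tau.\tag{14}$$

The multiplier $e^{i\tau(s-t)}$ is a unitary conjugation, so $\|\sin(\tau(s-t))\circ X\|_1\le\delta$. A second bound is needed for small $\tau$. Since $-\rho_\theta/(1-\theta)\le X\le\rho_\theta/\theta$, we can write $X=\rho_\theta^{1/2}B\rho_\theta^{1/2}$ with $\|B\|\le N_\theta=1/\min(\theta,1-\theta)$. With $u=s-t$, comparison of entries gives

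$$\sin(\tau u)\circ X=\tau\left(\frac{\sin\tau u}{\tau u}\cdot\frac{u}{2\sinh(u/2)}\right)\circ[\rho_\theta,B].$$

The two factors in parentheses are the characteristic functions of the uniform distribution on $[-\tau,\tau]$ and of the density $\frac\pi2\operatorname{sech}^2\pi r$. Each therefore acts as an average of unitary conjugations. Consequently, the trace norm is at most $\tau\|[\rho_\theta,B]\|_1\le2N_\theta\tau$. From (14),

$$\|\kappa(s-t)\circ X\|_1\le2\int_0^\infty\frac{\min(\delta,2N_\theta\tau)}{e^{2\pi\tau}-1}\,d\tau\le C\delta\ln\frac{2N_\theta}{\delta}.\tag{15}$$

The factor $H(s)-H(t)$ multiplies this bound by at most $2\|H\|_\infty$. Since $\ln N_\theta$ is integrable on $(0,1)$, adding the three contributions and integrating over $\theta$ proves (10). □

*Proof of Theorem 1.* We begin with sufficiency. Assume (S4). Since $g$ is uniformly continuous on compact subsets of $(0,1]$, we have $\omega(h)\to0$ as $h\to0$. Also, $a\le Z\le b$ for every state. For nonzero positive matrices,

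$$\Big\|\frac{A}{\operatorname{Tr}A}-\frac{B}{\operatorname{Tr}B}\Big\|_1\le\frac{2\|A-B\|_1}{\max(\operatorname{Tr}A,\operatorname{Tr}B)}.\tag{16}$$

The Lemma applies to $G(t)=g(\min(e^t,2/3))$ with $\mu=(3+b)\omega$. The associated $\psi$ equals $\phi$ on $[0,2/3]$. We claim that, for $\|\rho-\sigma\|_1\le\delta\le1$,

$$\|P[\rho]-P[\sigma]\|_1\le C\|\psi(\rho)-\psi(\sigma)\|_1+C\omega(\delta).\tag{17}$$

Since $\omega(\delta)\ge\delta$, we may assume $\delta\le1/12$. Let $\lambda$ and $\lambda'$ be the largest eigenvalues of $\rho$ and $\sigma$, say with $\lambda\ge\lambda'$. If $\lambda\le2/3$, then (17) follows from (16).

Otherwise, $\lambda'\ge\lambda-\delta>7/12$. Let $\Pi$ and $\Pi'$ be the corresponding rank-one projections, and let $v$ be a unit vector in the range of $\Pi'$. We have

$$(\lambda'-\rho)(1-\Pi)v=(1-\Pi)(\sigma-\rho)v,$$

and $\rho\le1/3$ on the range of $1-\Pi$. Hence $\|\Pi-\Pi'\|_1=2\|(1-\Pi)v\|\le8\delta$.

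Let $T$ be obtained from $\phi(\rho)$ by replacing the eigenvalue $\phi(\lambda)$ on $\Pi$ with $\phi(\lambda')$. Then

$$T-\phi(\sigma)=\psi(\rho)-\psi(\sigma)-\big(\psi(\lambda)-\psi(\lambda')\big)\Pi+\big(\phi(\lambda')-\psi(\lambda')\big)(\Pi-\Pi').$$

By (11) and (16), $\|T/\operatorname{Tr}T-P[\sigma]\|_1$ is bounded by the right-hand side of (17). Next, put $z=Z(\rho)-\phi(\lambda)\le b(1-\lambda)$. Since $\lambda\le e^{2\delta}\lambda'$,

$$\Big\|P[\rho]-\frac{T}{\operatorname{Tr}T}\Big\|_1=\frac{2z\,|\phi(\lambda)-\phi(\lambda')|}{(\phi(\lambda)+z)(\phi(\lambda')+z)}\le C(1-\lambda)\big(|g(\lambda)-g(\lambda')|+\delta\big)\le C\omega(2\delta).$$

This proves (17).

The Lemma and (5) now give the upper bounds in (8) and (9). Splitting the integral at $\sqrt\delta$ shows that the right-hand side of (9) tends to zero. Thus (S4) implies (S3), which implies (S2) and (S1).

We turn to necessity. Let $D_0$ denote the quantity (3) for the sequence $(1,0,0,\dots)$, whose expectation value is $P_1[p]$. Choose a subsequential limit $L$ of $Q$ and an index $j$ with $Q_j\ne L$. Any pair of distributions can be relabeled so that state $1$ becomes state $j$, while all other occupied states have $Q_i$ arbitrarily close to $L$. Therefore,

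$$D_Q(\delta)\ge|Q_j-L|\,D_0(\delta).\tag{18}$$

Subdividing line segments shows that $D_0(n\delta)\le nD_0(\delta)$. Since $D_0(2)=1$, it follows that $D_0(\delta)\ge\delta/3$ for $\delta\le1$. There are three cases. In each, the repeated entry occurs $k$ times.

(i) Suppose that $g(x)\to\infty$ along a sequence, which necessarily tends to zero. Take $k=\lfloor\delta/(2x)\rfloor$ and

$$p=(1,0,\dots,0),\qquad p'=(1-kx,x,\dots,x).$$

Then $\|p-p'\|_1\le\delta$ and $k\phi(x)\to\infty$. Thus $P_1[p]=1$ and $P_1[p']\to0$. So $D_0(\delta)=1$ for every $\delta$, and (S1) fails.

(ii) Suppose that $g(x)\to0$ along a sequence, which again tends to zero. Take $k=\lceil(1-\delta/2)/x\rceil$, $u=1-kx$, and

$$p=(u,x,\dots,x,0),\qquad p'=(0,x,\dots,x,u).$$

Then $\|p-p'\|_1\le\delta$, $u\to\delta/2$, and $k\phi(x)\to0$. Thus $P_1[p]\to1$ and $P_1[p']=0$, and (S1) fails.

(iii) In the remaining case, $0<a\le g\le b<\infty$. Let $0<x\le y<1$ with $y\le e^\delta x$, and put $k=\max(1,\lfloor1/(2y)\rfloor)$. Then $ky\ge1/4$, $1-ky\ge(1-y)/2$, and $k(y-x)\le\delta$. Take

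$$p=(1-ky,y,\dots,y,0),\qquad p'=\big(1-ky,x,\dots,x,k(y-x)\big).$$

We have $\|p-p'\|_1\le2\delta$ and

$$Z(p)-Z(p')=ky\big(g(y)-g(x)\big)+k(y-x)g(x)-\phi\big(k(y-x)\big).$$

The last two terms together have absolute value at most $b\delta$. Since the first entries of $p$ and $p'$ coincide,

$$2D_0(\delta)\ge\frac{\phi(1-ky)\,|Z(p)-Z(p')|}{Z(p)Z(p')}\ge\frac{a}{8b^2}(1-y)|g(x)-g(y)|-\frac{a\delta}{2b}.$$

Together with $D_0(\delta)\ge\delta/3$, this yields $\omega(\delta)\le CD_0(\delta)$. By (18), condition (S1) forces $\omega(\delta)\to0$, and hence (S4). The lower bounds in (8) and (9) follow as well.

It remains to prove the last assertion. The argument is the one by which operator Lipschitz functions are shown to be differentiable [14,12]. Suppose that $D_{\rm qu}(\delta)\le\Lambda\delta$, but that $g$ has two limit points $g_1\ne g_2$ at the origin. Take

$$\rho=\operatorname{diag}\Big(x_1,\dots,x_{2n},1-\sum_kx_k\Big),\qquad x_1>\dots>x_{2n}>0.$$

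Let $X$ be the Hermitian matrix whose only nonzero entries are $X_{2i-1,2j}=Y_{ij}$ and their conjugates, where $Y$ is any $n\times n$ matrix. Then $X=[A,\rho]$ for an anti-Hermitian $A$. Conjugation of $\rho$ by $e^{\tau A}$ preserves $Z$, so the limit $\tau\to0$ gives

$$\|[A,\phi(\rho)]\|_1\le b\Lambda\|X\|_1.$$

The entries on the left are $X_{kl}(\phi(x_k)-\phi(x_l))/(x_k-x_l)$. Now let $x_1\to0$ and $x_{k+1}/x_k\to0$, with $g(x_k)\to g_1$ for odd $k$ and $g(x_k)\to g_2$ for even $k$. We obtain

$$\|g_2Y+(g_1-g_2)Y^{\rm up}\|_1\le b\Lambda\|Y\|_1,$$

where $Y^{\rm up}$ is the upper triangular part of $Y$. This is impossible for large $n$, because the norm of the map $Y\mapsto Y^{\rm up}$ on the trace class grows like $\ln n$ [15]. □

The deformations in (i) and (ii) are adapted from those of Lesche [3], which were also used in Refs. [4,10]. The one in (iii) rescales many probabilities by a common factor, and this is what detects the oscillation of $g$.

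For an unstable $\phi$, two questions remain: how small must $\delta$ be for a given $W$, and at which states does the instability occur? We answer both for functions *of power type*. By this we mean that there are $0<q_1\le1\le q_2$ with

$$(y/x)^{q_1}\le\phi(y)/\phi(x)\le(y/x)^{q_2}\qquad(0<x\le y\le1).\tag{19}$$

Given $W$ and $0<\delta\le1$, define

$$m=\min_{1/W\le x\le1}g(x),\qquad\xi=\phi^{-1}(m),\qquad M=\max_{\delta/W\le x\le\xi}g(x),\qquad\eta=\min\Big(1,\frac{\delta M}{m}\Big).\tag{20}$$

Since $\phi(1/W)\le m\le\phi(1)$, the point $\xi$ exists and lies in $[1/W,1]$.

**Theorem 2.** *If $\phi$ is of power type, then for all $W\ge2$ and $0<\delta\le1$,*

$$D_{\rm cl}(\delta,W)\asymp\eta,\qquad c\eta\le D_{\rm qu}(\delta,W)\le C\min\big\{\sqrt\eta,\ \eta\ln(2/\delta)\big\}.\tag{21}$$

*The constants depend only on $q_1$ and $q_2$.*

In particular, the classical and quantum errors are both small precisely when $\eta$ is small.

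*Proof.* Let $\|\rho-\sigma\|_1\le\delta$, and let $\lambda$ be the largest of all the eigenvalues of $\rho$ and $\sigma$. Put

$$Z=\max(Z(\rho),Z(\sigma)),\qquad K=\max_{\delta/W\le x\le\lambda}g(x),\qquad\gamma=\delta K/Z.$$

We first show that

$$\|P[\rho]-P[\sigma]\|_1\le C\min\big\{\sqrt\gamma,\ \gamma\ln(2/\delta)\big\},\tag{22}$$

and that the left-hand side is at most $C\gamma$ for diagonal states.

Let $G(t)=g(e^t)$ for $\delta/W\le e^t\le\lambda$, and continue $G$ as a constant on each side. By (19), the Lemma applies with $\mu(h)=q_2Kh$. The associated $\psi$ differs from $\phi$ only at eigenvalues below $\delta/W$. Hence

$$\|\phi(\rho)-\psi(\rho)\|_1\le W\phi(\delta/W)\le K\delta,$$

and likewise for $\sigma$. The Lemma and (16) give the bounds $C\gamma$ and $C\gamma\ln(2/\delta)$.

For the square-root bound, let $x_i$ and $y_j$ be the eigenvalues of $\rho$ and $\sigma$. Let $w_{ij}$ be the squared moduli of the overlaps of their eigenvectors, so that $\sum w_{ij}=W$. The Powers–Størmer inequality [16] states that

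$$\sum w_{ij}\big(\sqrt{x_i}-\sqrt{y_j}\big)^2=\|\sqrt\rho-\sqrt\sigma\|_2^2\le\|\rho-\sigma\|_1 .$$

For $x\le y$, condition (19) gives $(\sqrt{\phi(y)}-\sqrt{\phi(x)})^2\le q_2^2\,g(y)(\sqrt y-\sqrt x)^2$. We use this when $y\ge\delta/W$, and the bound $\phi(\delta/W)$ otherwise. Summation with the weights $w_{ij}$ yields

$$\big\|\sqrt{\phi(\rho)}-\sqrt{\phi(\sigma)}\big\|_2^2\le(q_2^2+1)K\delta.$$

By the Cauchy–Schwarz inequality, $\|\phi(\rho)-\phi(\sigma)\|_1\le C\sqrt{ZK\delta}$. With (16), this completes the proof of (22).

The eigenvalues of $\rho$ that are at least $1/(2W)$ have total mass at least $1/2$, and $g\ge2^{-q_2}m$ at each of them. Thus $Z\ge cm$. On $[\delta/W,\xi]$ we have $g\le M$. For $\xi<x\le\lambda$,

$$g(x)\le Z/\xi=Zg(\xi)/m\le ZM/m.$$

Hence $\gamma\le C\delta M/m$. Since the error never exceeds $2$, the upper bounds in (21) follow.

For the lower bounds, let $M$ and $m$ in (20) be attained at $x$ and $x_0$, respectively. Put

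$$t=\min(\delta,m/M),\qquad k=\max(1,\lfloor t/(2x)\rfloor),\qquad l=\max(1,\lfloor1/(2x_0)\rfloor).$$

Then $\eta=tM/m$, and

$$k,l\le W/2,\qquad t/4\le kx\le1,\qquad k\phi(x)\le m,\qquad1/4\le lx_0\le1.$$

Let $p$ give probability $x/2$ to each of $k$ states, and share the remaining mass equally among $l$ other states. Each of the latter has probability between $x_0/2$ and $4x_0$. By (19), the contributions $A$ and $B$ of the two groups to $Z(p)$ satisfy

$$c\,kxM\le A\le m,\qquad B\asymp m.$$

To obtain $p'$, multiply the probabilities of the first group by $1-r$, where $r=t/(4kx)\le1$, and share the removed mass equally within the second group. Then $\|p-p'\|_1=t/4\le\delta$. The new contributions satisfy $A'\le(1-q_1r)A$ and $B'\ge B$. The escort probability of the first group therefore falls by at least

$$\frac{A}{A+B}-\frac{A'}{A'+B}=\frac{B(A-A')}{(A+B)(A'+B)}\ge c\,\frac{rA}{m}\ge c\eta.$$

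This proves the lower bounds. □

Now let $\mathcal F$ be a family of states, whose dimensions may vary. We say that the escort average is *stable at* $\mathcal F$ if

$$\sup\big\{\|P[\rho]-P[\sigma]\|_1:\ \rho\in\mathcal F,\ \|\rho-\sigma\|_1\le\delta\big\}\to0\qquad(\delta\to+0).$$

The deformed state $\sigma$ need not belong to $\mathcal F$.

**Theorem 3.** *Let $\phi$ be of power type, and put $g^*(W)=\max_{1/W\le x\le1}g(x)$. The escort average is stable at $\mathcal F$ if and only if*

$$\inf_{\rho\in\mathcal F}\frac{Z(\rho)}{g^*(\dim\rho)}>0.\tag{23}$$

*The same criterion holds for probability distributions under classical deformations.*

*Proof.* By (19), $g\le\delta^{q_1-1}g^*(W)$ on $[\delta/W,1]$. Hence $\gamma\le\delta^{q_1}g^*(W)/Z(\rho)$, and (22) proves sufficiency.

Conversely, suppose that $Z(\rho)/g^*(W)\to0$ along a sequence in $\mathcal F$. Work in an eigenbasis of $\rho$, with eigenvalues $p$. Let $g^*(W)$ be attained at $x$, and put $k=\max(1,\lfloor1/(2x)\rfloor)$. Then $k\le W/2$ and $1/4\le kx\le1$. The set $S$ of the $k$ least probable states has escort probability at most $1/2$.

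Fix $\delta\le1$, and let $p'=(1-\delta/2)p+(\delta/2)u_S$, where $u_S$ is uniform on $S$. Then $\|p-p'\|_1\le\delta$. The states in $S$ contribute at least

$$k\phi(\delta x/2)\ge\tfrac14(\delta/2)^{q_2}g^*(W)$$

to $Z(p')$, while the others contribute at most $Z(p)$. The escort probability of $S$ under $p'$ therefore tends to $1$, and stability fails. □

We close with some examples.

Example 1:

$$\phi(x)=x(2+\sin\ln x).\tag{24}$$

This function is increasing, has a bounded derivative, and satisfies every hypothesis of Ref. [10]. The limit (6) does not exist, yet $\omega(\delta)\asymp\delta$. The expectation value is therefore stable, which disproves the necessity of (6). The classical error is of order $\delta$. The quantum error is $O(\delta\ln(2/\delta))$ but not $O(\delta)$, so the two rates can really differ.

Example 2:

$$\phi(x)=x\big(2+\sin(\ln^2x)\big).\tag{25}$$

Here $x\le\phi(x)\le3x$, but $\sin t^2$ is not uniformly continuous. Condition (S4) fails, and every nonconstant bounded $Q$ is unstable.

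Example 3:

$$\phi(x)=x\big(2+x^\alpha\sin(1/x)\big),\qquad0<\alpha<1.\tag{26}$$

Condition (6) holds, but $\phi'$ is unbounded, so the proof in Ref. [10] does not apply. The bound $x^\alpha\min(2,\delta/x)\le2\delta^\alpha$ and comparison of neighboring extrema of the sine near $x\asymp\delta$ give $\omega(\delta)\asymp\delta^\alpha$. Both the classical and the quantum errors are of exact order $\delta^\alpha$.

Example 4: for $\phi(x)=x^q$, equation (20) becomes

$$\eta=\begin{cases}\min(1,\ \delta^qW^{1-q}),&0<q\le1,\\[2pt]\min(1,\ \delta W^{1-1/q}),&q\ge1.\end{cases}\tag{27}$$

For pure powers, upper bounds of this kind also follow from known inequalities for power maps [6,9,17]. The constants in Theorem 2 are uniform for $q$ in a compact subset of $(0,\infty)$. If $q=q_W$ varies in such a set, the escort average is therefore stable uniformly in $W$, classically or quantum mechanically, if and only if $|q_W-1|\ln W$ is bounded. For a heat bath of $N$ particles, where $|q-1|$ is of order $1/N$ [18], this reads $\ln W=O(N)$.

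For fixed $q$, Theorem 3 gives the exact domains of stability:

$$\operatorname{Tr}\rho^q\ge cW^{1-q}\quad(q<1),\qquad\operatorname{Tr}\rho^q\ge c\quad(q>1).\tag{28}$$

The classical form of the first condition was shown to be sufficient in Ref. [6]. We now see that it is also necessary when deformations are unrestricted.

To summarize, a generalized expectation value is stable exactly when $\phi(x)/x$ is bounded above and away from zero and oscillates slowly at the origin. The criterion is common to classical and quantum systems. The limit condition (6) is sufficient for stability, but it becomes necessary only under a stronger demand, such as a linear quantum error bound. The classical error has been determined up to constants, uniformly in $W$ for all stable $\phi$ and at each $W$ for all $\phi$ of power type. The quantum error has been determined within a factor $\ln(2/\delta)$, and we have not identified its exact order in general.
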